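\documentclass[twoside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\title[Unique continuation for fourth-order Schr\"odinger equations]{A short proof of unique continuation for the generalized fourth-order Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lee and Yu showed that a solution of
$$i\partial_t u+\sum_{j=1}^d\partial_{x_j}^{\,4}u=V(t,x)u$$
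vanishes if it decays like $e^{-\lambda|x|^\alpha}$, $\alpha>\frac43$, at two different times. We give a short proof of their theorem and of its nonlinear counterpart. It uses only the weights $e^{\beta x_1}$, Duhamel's formula and an elementary uncertainty inequality. It needs no Carleman estimate and no commutators. The proof also covers $L^2$ solutions, potentials without derivatives, and decay in a single direction with the endpoint exponent $\frac43$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the linear equation
\begin{equation}\label{eq Lin}
i\partial_t u+\sum_{j=1}^d\partial_{x_j}^{\,4}u=V(t,x)u,\qquad (t,x)\in[0,1]\times\R^d,
\end{equation}
with a complex-valued potential $V$, and the nonlinear equation
\begin{equation}\label{eq Nonlin}
i\partial_t u+\sum_{j=1}^d\partial_{x_j}^{\,4}u+F(u,\overline u)=0,\qquad (t,x)\in[0,1]\times\R^d .
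\end{equation}
The question is how fast a nonzero solution of \eqref{eq Lin}, or the difference of two distinct solutions of \eqref{eq Nonlin}, can decay at both $t=0$ and $t=1$. Lee and Yu \cite{LY} found the critical exponent. Our purpose is to reach their result by a much shorter route.

\subsection{Motivation}

\subsubsection{Unique continuation from two times}
Hardy's uncertainty principle \cite{Hardy} is equivalent to the statement that a nonzero free Schr\"odinger wave cannot have too strong a Gaussian decay at two times. Escauriaza, Kenig, Ponce and Vega \cite{EKPV06,EKPV08,EKPV10} extended this statement to equations with potentials, starting from a weighted estimate of Kenig, Ponce and Vega \cite{KPV}. The scheme of \cite{EKPV06} has two halves. Energy estimates carry the decay to intermediate times, and a Carleman inequality gives a lower bound on large annuli which is incompatible with that decay.

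\subsubsection{Fourth-order equations}
Huang, Huang and Zheng \cite{HHZ} treated Schr\"odinger equations of order $2m$ on the line, with real, bounded, time-independent potentials. They identified the critical exponent $\frac{2m}{2m-1}$. For \eqref{eq Lin}, the following theorem allows every dimension as well as complex, time-dependent potentials.

\begin{thmA}[Theorem 1.1 in \cite{LY}]
Let $d\ge1$. Suppose that $V$ and its spatial derivatives of order at most three are bounded on $[0,1]\times\R^d$, and that
\[
\lim_{r\to\infty}\int_0^1\sup_{|x|>r}|V(t,x)|\,dt=0 .
\]
If $u\in C^1([0,1]:H^6(\R^d))$ is a solution of \eqref{eq Lin} with $u(0),u(1)\in H^3(e^{\lambda|x|^\alpha}dx)$ for some $\lambda>0$ and $\alpha>\frac43$, then $u\equiv0$.
\end{thmA}

The argument in \cite{LY} is the only earlier proof of Theorem A known to us, and it follows the scheme above. Its first half is a long energy estimate with truncated weights and Calder\'on commutators. Its second half rests on a Carleman inequality whose commutator is computed partly by computer algebra.

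\subsection{Main results and their sharpness}

For $y\in\R$ write $y_\pm=\max\{\pm y,0\}$. Solutions are understood in the sense of distributions.

\begin{thm}[Linear unique continuation]\label{thm Lin}
Let $d\ge1$, and let $V\in L^\infty([0,1]\times\R^d)$ satisfy
\begin{equation}\label{eq V}
\lim_{r\to\infty}\int_0^1\norm{V(t)}_{L^\infty(\{x_1>r\})}dt=0 .
\end{equation}
If $u\in C([0,1]:L^2(\R^d))$ solves \eqref{eq Lin} and
\begin{equation}\label{eq Decay}
\int_{\R^d}\big(|u(0,x)|^2+|u(1,x)|^2\big)\,e^{50\,(x_1)_+^{4/3}}\,dx<\infty,
\end{equation}
then $u\equiv0$.
\end{thm}

\begin{thm}[Nonlinear unique continuation]\label{thm Nonlin}
Let $d\ge1$ and $k>\frac d2$. Suppose that $G(z):=F(z,\overline z)$ is of class $C^1$ on $\C\simeq\R^2$, and that $G$ and its differential vanish at $0$. If $u_1,u_2\in C([0,1]:H^k(\R^d))$ solve \eqref{eq Nonlin} and $u=u_1-u_2$ satisfies \eqref{eq Decay}, then $u_1\equiv u_2$.
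\end{thm}

\begin{rmk}[Comparison with \cite{LY}]
For $\lambda>0$ and $\alpha>\frac43$, the function $50(x_1)_+^{4/3}-\lambda|x|^\alpha$ is bounded above. Also $\{x_1>r\}\subset\{|x|>r\}$. Hence Theorem \ref{thm Lin} contains Theorem A, and Theorem \ref{thm Nonlin} contains \cite[Theorem 1.2]{LY}. Lee and Yu anticipated, in \cite[Remark 1.4]{LY}, that the regularity hypotheses could be dropped and that $\alpha=\frac43$ is admissible for large $\lambda$.
\end{rmk}

\begin{rmk}[Sharpness]
The examples in \cite[Remark 1.4]{LY}, modeled on those of \cite{HHZ}, include nonzero free solutions which decay like $e^{-c|x|^{4/3}}$ at both times. So the exponent $\frac43$ cannot be lowered, and $50$ cannot be replaced by an arbitrary positive number. We have not tried to optimize this constant.
\end{rmk}

\subsection{Outline and sources of the proof}

We study the single function
\begin{equation}\label{eq N}
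N(t,\beta):=\norm{e^{\beta x_1}u(t)}_{L^2(\R^d)} .
\end{equation}
For $V=0$, the Fourier mode $\xi$ of $e^{\beta x_1}u$ is damped or amplified according to the sign of the cubic $q_\beta(\xi_1)=\im(\xi_1+i\beta)^4$.

\begin{enumerate}
\item {\it $N$ is finite.} We propagate positive frequencies from $t=0$ and negative ones from $t=1$. The frequency cutoff is an entire function, so the resulting integral equation is a contraction both with and without the weight. This replaces the energy estimate with truncated weights in \cite[Lemma 3.1]{LY}.

\item {\it $\log N$ is at most a small multiple of $\beta^4$ for large $\beta$.} Once $N$ is known to be finite, this follows by splitting the frequencies according to the sign of $q_\beta$. The splitting is due to Kenig, Ponce and Vega \cite{KPV}, and for \eqref{eq Lin} it appears as a formal computation in \cite[Remark 3.2]{LY}. As in \cite{EKPV06}, we separate from $V$ a small part near infinity.

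\item {\it A weight adapted to the solution.} If $u\not\equiv0$, we maximize $\log N$ minus a quadratic function of $(t,\beta)$. At the maximum point, varying $\beta$ shows that $e^{\beta x_1}u(t)$ is concentrated in $x_1$, and varying $t$ shows that it is concentrated in $\xi_1$. The two concentrations together violate the uncertainty principle. This replaces the Carleman inequality and the lower bound on annuli.
\end{enumerate}

The idea of choosing a linear weight for which the weighted solution concentrates comes from Wolff's work on elliptic unique continuation \cite{Wolff}; Koch and Tataru \cite{KT} used it in space-time for parabolic equations. We do not need Wolff's lemma, only a quadratic penalization of the kind familiar from viscosity solutions \cite{CIL}. Duhamel's formula at complex frequencies was applied to unique continuation by Bourgain \cite{Bourgain}. The uncertainty inequality in Section \ref{sec UP} is a variant of a standard one, see \cite{DS}. None of the results of these papers is assumed below.

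\subsection{Organization of the paper}
Section \ref{sec Pre} fixes notation. Sections \ref{sec Fin} and \ref{sec Growth} carry out steps (1) and (2). Section \ref{sec UP} contains the uncertainty inequality, and Section \ref{sec Proof} proves the two theorems.

\section{Preliminaries}\label{sec Pre}

\subsection{Notations}
We write $\norm{\cdot}$ for the norm of $L^2(\R^d)$ and use the unitary Fourier transform
\[
\widehat f(\xi)=(2\pi)^{-d/2}\int_{\R^d}e^{-ix\cdot\xi}f(x)\,dx .
\]
Let $D=-i\nabla$, $e_1=(1,0,\dots,0)$ and $P(\xi)=\sum_{j=1}^d\xi_j^4$. For $\beta\ge0$, set
\[
q_\beta(y)=\im(y+i\beta)^4=4\beta y(y^2-\beta^2),\qquad y\in\R,
\]
and let $X_\beta$ be the Banach space of functions with $\norm{f}+\norm{e^{\beta x_1}f}<\infty$. In particular $X_0=L^2$. The symbol $C_\beta$ denotes constants depending only on $\beta$.

Up to the end of the proof of Theorem \ref{thm Lin}, $V$ is a bounded potential satisfying \eqref{eq V}, and $u\in C([0,1]:L^2)$ solves \eqref{eq Lin}. We put $M=\norm{V}_{L^\infty}$ and $V_r=V\one_{\{x_1>r\}}$.

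\subsection{Duhamel's formula with a weight}
Suppose that $u\in C([0,1]:X_\beta)$. Then $v=e^{\beta x_1}u\in C([0,1]:L^2)$ solves
\[
\partial_tv=iP(D+i\beta e_1)v-iVv .
\]
After taking the Fourier transform, this is an ordinary differential equation with a bounded coefficient on every bounded set of frequencies. Hence, for all $s,t\in[0,1]$ and almost every $\xi$,
\begin{equation}\label{eq Duhamel}
\widehat v(t,\xi)=e^{i(t-s)P(\xi+i\beta e_1)}\,\widehat v(s,\xi)-i\int_s^te^{i(t-\tau)P(\xi+i\beta e_1)}\,\widehat{Vv}(\tau,\xi)\,d\tau .
\end{equation}
The size of the propagator depends only on $\xi_1$:
\begin{equation}\label{eq Modulus}
\big|e^{itP(\xi+i\beta e_1)}\big|=e^{-tq_\beta(\xi_1)} .
\end{equation}

\section{Persistence of Linear Exponential Decay}\label{sec Fin}

In this section we show that the weighted norms \eqref{eq N} are finite at intermediate times. The dependence of the constants on $\beta$ is irrelevant here. Consider the entire function
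\[
\chi(z)=c\int_0^\infty e^{-(z-s)^4}ds,\qquad c^{-1}=\int_\R e^{-s^4}ds,
\]
which satisfies $\chi(y)+\chi(-y)=1$ for $y\in\R$. For $0\le t\le1$, let $S_\pm(t)$ be the Fourier multiplier with symbol
\[
m_\pm(t,\xi)=\chi(\pm\xi_1)\,e^{\pm itP(\xi)} .
\]

\begin{lem}\label{lem S}
For every $\beta\ge0$, the operators $S_\pm(t)$, $0\le t\le1$, are uniformly bounded and strongly continuous on $X_\beta$.
\end{lem}

\begin{proof}
Let $y\in\R$ and $0\le b\le\beta$. Since $\re(y\pm ib)^4=y^4-6y^2b^2+b^4\ge\frac12y^4-17b^4$, we have
\[
|\chi(y\pm ib)|\le C_\beta\int_0^\infty e^{-(y-s)^4/2}\,ds\le C_\beta\, e^{-y_-^4/2}.
\]
Also $-q_b(y)\le4\beta y_-^3+4\beta^4$. Taking $y=\pm\xi_1$ and using \eqref{eq Modulus} and the oddness of $q_b$, we get
\begin{equation}\label{eq Strip}
|m_\pm(t,\xi+ibe_1)|=|\chi(y\pm ib)|\,e^{-tq_b(y)}\le C_\beta\,e^{-y_-^4/2+4\beta y_-^3}\le C_\beta .
\end{equation}
For $f\in C_c^\infty(\R^d)$ we may therefore move the $\xi_1$-integration in the Fourier inversion formula for $S_\pm(t)f$ from $\R$ to $\R+i\beta$. This gives
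\[
e^{\beta x_1}S_\pm(t)f=m_\pm(t,D+i\beta e_1)\big(e^{\beta x_1}f\big),
\]
and the identity extends to $f\in X_\beta$ by density. The lemma now follows from \eqref{eq Strip} with $b=0$ and $b=\beta$, Plancherel's theorem and dominated convergence.
\end{proof}

\begin{lem}[Persistence]\label{lem Fin}
If $\beta\ge0$ and $u(0),u(1)\in X_\beta$, then $u\in C([0,1]:X_\beta)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem S}, the operator
\[
TH(t)=-i\int_0^tS_+(t-\tau)H(\tau)\,d\tau+i\int_t^1S_-(\tau-t)H(\tau)\,d\tau
\]
is bounded from $L^1([0,1]:Y)$ to $C([0,1]:Y)$ for both $Y=L^2$ and $Y=X_\beta$. By \eqref{eq V}, we can choose $r$ so large that $f\mapsto T(V_rf)$ has norm at most $\frac12$ on both spaces $C([0,1]:Y)$.

Take \eqref{eq Duhamel} with no weight. Multiply the formula for $s=0$ by $\chi(\xi_1)$, multiply the formula for $s=1$ by $\chi(-\xi_1)$, and add. The result is
\[
u=g+T(V_ru),\qquad g(t):=S_+(t)u(0)+S_-(1-t)u(1)+T\big((V-V_r)u\big)(t).
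\]
Since $V-V_r$ is bounded and vanishes for $x_1>r$, we have $g\in C([0,1]:X_\beta)$. Thus the equation $f=g+T(V_rf)$ has a solution in $C([0,1]:X_\beta)$. It has only one solution in the larger space $C([0,1]:L^2)$, and that solution is $u$.
\end{proof}

\section{Quantitative Exponential Decay Estimate}\label{sec Growth}

The next inequality will be used twice: to bound $N$ in this section, and to localize the frequency in Section \ref{sec Proof}.

\begin{lem}[Two-time inequality]\label{lem Two}
Suppose that $u\in C([0,1]:X_\beta)$. Let $0\le t_1\le t\le t_2\le1$, $a\in\R$ and $L\ge0$, and put $w(s)=e^{-a(s-t)}e^{\beta x_1}u(s)$. Then
\[
\norm{\one_{\{|q_\beta(\xi_1)+a|\ge L\}}\,\widehat w(t)}\le e^{-L(t-t_1)}\norm{w(t_1)}+e^{-L(t_2-t)}\norm{w(t_2)}+\int_{t_1}^{t_2}\norm{V(\tau)w(\tau)}d\tau .
\]
\end{lem}

\begin{proof}
Write $\sigma=q_\beta(\xi_1)+a$. By \eqref{eq Duhamel} and \eqref{eq Modulus},
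\[
|\widehat w(t,\xi)|\le e^{-(t-s)\sigma}|\widehat w(s,\xi)|+\left|\int_s^te^{-(t-\tau)\sigma}\,|\widehat{Vw}(\tau,\xi)|\,d\tau\right| .
\]
Choose $s=t_1$ where $\sigma\ge L$, and $s=t_2$ where $\sigma\le-L$. In either case the first exponential is at most $e^{-L|t-s|}$ and the second is at most $1$. Now take the $L^2_\xi$ norm and apply Minkowski's inequality and Plancherel's theorem.
\end{proof}

\begin{lem}[Growth in $\beta$]\label{lem Growth}
If \eqref{eq Decay} holds, then $u\in C([0,1]:X_\beta)$ for every $\beta\ge0$, and
\[
N(t,\beta)\le Ce^{\beta^4/50^3},\qquad 0\le t\le1,\quad\beta\ge0,
\]
with $C$ independent of $t$ and $\beta$.
\end{lem}

\begin{proof}
We have $\max_{y\in\R}\big(2\beta y-50y_+^{4/3}\big)=\frac{27}{16}\beta^4/50^3\le2\beta^4/50^3$. So \eqref{eq Decay} gives the asserted bound at $t=0$ and $t=1$. By Lemma \ref{lem Fin}, $u\in C([0,1]:X_\beta)$, and in particular $N^*(\beta):=\max_tN(t,\beta)$ is finite.

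Fix $r$, now independent of $\beta$, with $\int_0^1\norm{V_r(t)}_{L^\infty}dt\le\frac12$. Lemma \ref{lem Two} with $a=L=0$, $t_1=0$ and $t_2=1$ yields
\[
N^*(\beta)\le N(0,\beta)+N(1,\beta)+\tfrac12N^*(\beta)+Me^{\beta r}\max_t\norm{u(t)} .
\]
Absorb $\frac12N^*(\beta)$ into the left side, and use $e^{\beta r}\le Ce^{\beta^4/50^3}$.
\end{proof}

\section{An Uncertainty Inequality}\label{sec UP}

A function concentrated at scale $1/h$ in $x_1$ has little Fourier mass on a set of frequencies $\xi_1$ whose measure is small compared with $h$.

\begin{lem}\label{lem UP}
Let $h>0$ and $y\in\R$, and suppose that $\norm{e^{\pm h(x_1-y)}f}\le B$ for both signs. Then, for every measurable $E\subset\R$,
\[
\norm{\one_E(\xi_1)\widehat f\,}^2\le\frac{|E|}{\pi h}\,B^2 .
\]
\end{lem}

\begin{proof}
Write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$; the primed variables are absent if $d=1$. Plancherel's theorem in $x'$ and the Cauchy--Schwarz inequality in $x_1$ give
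\[
\int|\widehat f(\xi_1,\xi')|^2d\xi'\le\frac1{2\pi}\int\Big(\int_\R|f(x_1,x')|\,dx_1\Big)^2dx'
\le\frac1{2\pi h}\norm{e^{h|x_1-y|}f}^2\le\frac{B^2}{\pi h}.
\]
Integrate over $\xi_1\in E$.
\end{proof}

\section{Proof of Main Theorems}\label{sec Proof}

\subsection{Proof of Theorem \ref{thm Lin}}
If $u(\frac12)=0$, then \eqref{eq Duhamel} with $\beta=0$ and Gronwall's inequality give $u\equiv0$. Suppose then that $u(\frac12)\ne0$. This function has positive mass on some half-space $\{x_1>-\rho\}$, so there is $c_0>0$ with
\begin{equation}\label{eq Lower}
N(\tfrac12,\beta)\ge c_0e^{-\rho\beta},\qquad\beta\ge0 .
\end{equation}
We shall derive a contradiction.

\medskip
\noindent{\bf Step 1: Choice of the time and the weight.}
For large $R$, set
\[
\delta=\frac8{R^2},\qquad h=\frac8R,\qquad\Theta(t,\beta)=\frac{(t-\frac12)^2}{\delta^2}+\frac{(\beta-2R)^2}{h^2}.
\]
Since $u\in C([0,1]:X_{3R})$, the function $Ne^{-\Theta}$ is continuous on the rectangle $Q=[0,1]\times[R,3R]$. Let $(t_0,\beta_0)$ be a point where it attains its maximum on $Q$, and put
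\[
f=e^{\beta_0x_1}u(t_0),\qquad N_0=\norm f=N(t_0,\beta_0)>0 .
\]
Compare $(t_0,\beta_0)$ with $(\frac12,2R)$, where $\Theta$ vanishes. By Lemma \ref{lem Growth} and \eqref{eq Lower}, for large $R$,
\[
\Theta(t_0,\beta_0)\le\log\frac{N_0}{N(\frac12,2R)}\le\frac{81R^4}{50^3}+O(R)\le\frac{R^4}{1024}=\frac1{16\delta^2}.
\]
Hence $|t_0-\frac12|\le\frac14$ and $|\beta_0-2R|\le\frac R4$. For large $R$, the points $(t_0\pm\delta,\beta_0)$ and $(t_0,\beta_0\pm h)$ therefore lie in $Q$.

By maximality, $N\le N_0\,e^{\Theta-\Theta(t_0,\beta_0)}$ on $Q$. Expanding the squares in $\Theta$, we obtain
\begin{align}
N(t_0+s,\beta_0)&\le eN_0\,e^{as}\qquad\text{for }|s|\le\delta,\label{eq Time}\\
N(t_0,\beta_0\pm h)&\le eN_0\,e^{\pm hy},\label{eq Space}
\end{align}
where $a=2(t_0-\frac12)/\delta^2$ and $y=2(\beta_0-2R)/h^2$. Note that $|a|\le R^4/128$.

\medskip
\noindent{\bf Step 2: Frequency localization.}
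Write $q=q_{\beta_0}$, and let
\[
L=\frac4\delta=\frac{R^2}2,\qquad E=\{\eta\in\R:|q(\eta)+a|<L\}.
\]
Apply Lemma \ref{lem Two} with $\beta=\beta_0$, $t=t_0$, $t_1=t_0-\delta$ and $t_2=t_0+\delta$. The function $w$ of that lemma satisfies $w(t_0)=f$, and \eqref{eq Time} says that $\norm{w(s)}\le eN_0$ on $[t_1,t_2]$. Thus, for large $R$,
\begin{equation}\label{eq Off}
\norm{\one_{\R\setminus E}(\xi_1)\widehat f\,}\le\big(2e^{-4}+2M\delta\big)\,eN_0\le\tfrac12N_0 .
\end{equation}

\medskip
\noindent{\bf Step 3: The set $E$ is small.}
On $E$ we have $|q|\le R^4/128+R^2/2\le\frac12\beta_0^4$. On the other hand, if $|q'(\eta)|=4\beta_0|3\eta^2-\beta_0^2|<2\beta_0^3$, then $\frac16\beta_0^2<\eta^2<\frac12\beta_0^2$, and so
\[
|q(\eta)|=4\beta_0|\eta|(\beta_0^2-\eta^2)>\tfrac2{\sqrt6}\,\beta_0^4>\tfrac12\beta_0^4 .
\]
It follows that $|q'|\ge2\beta_0^3\ge2R^3$ on $E$. The cubic $q$ has three intervals of monotonicity, and $q(E)$ lies in an interval of length $2L$. Therefore
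\[
|E|\le3\cdot\frac{2L}{2R^3}=\frac3{2R}.
\]

\medskip
\noindent{\bf Step 4: Conclusion.}
Inequality \eqref{eq Space} says that $\norm{e^{\pm h(x_1-y)}f}\le eN_0$. By Lemma \ref{lem UP} and Step 3,
\[
\norm{\one_E(\xi_1)\widehat f\,}^2\le\frac{3}{2R}\cdot\frac R{8\pi}\cdot e^2N_0^2=\frac{3e^2}{16\pi}N_0^2\le\tfrac12N_0^2 .
\]
Together with \eqref{eq Off}, this gives $N_0^2=\|\widehat f\|^2\le\frac34N_0^2$, which is impossible since $N_0>0$. \qed

\subsection{Proof of Theorem \ref{thm Nonlin}}
The difference $u=u_1-u_2$ solves \eqref{eq Lin} with
\[
V=-\frac{G(u_1)-G(u_2)}{u_1-u_2}\quad\text{where }u_1\ne u_2,\qquad V=0\quad\text{elsewhere}.
\]
By the mean value inequality, $|V|\le\omega(|u_1|+|u_2|)$, where $\omega(s)=\sup_{|z|\le s}|\nabla G(z)|$ tends to $0$ as $s\to0$. Since $k>\frac d2$, the space $H^k$ embeds continuously in the space $C_0(\R^d)$ of continuous functions vanishing at infinity. Each set $\{u_j(t):0\le t\le1\}$ is thus compact in $C_0(\R^d)$. So $u_1$ and $u_2$ are bounded and tend to $0$ as $|x|\to\infty$, uniformly in $t$, and the same is true of $V$. In particular \eqref{eq V} holds, and Theorem \ref{thm Lin} gives $u\equiv0$. \qed

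\end{document}
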